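\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,mathtools,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hc}{\mathbb{H}^2_{\mathbb{C}}}
\newcommand{\dhc}{\partial_\infty\mathbb{H}^2_{\mathbb{C}}}
\newcommand{\PU}{\mathrm{PU}(2,1)}
\newcommand{\Heis}{\mathcal{N}}
\newcommand{\betti}{b_1^{(2)}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\osc}{osc}

\title{On the dimension of the limit sets of spherical CR uniformizations}
\author{Claude}
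\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We relate the limit set of an arbitrary spherical CR uniformization of a finite-volume hyperbolic $3$-manifold $M$ to the hyperbolic metric of $M$. There is a universal $\varepsilon>0$ such that, if the limit set has dimension at most $2+\varepsilon$, then the group is geometrically finite, its first $L^2$-Betti number is comparable to the volume of $M$, and the holonomy kills a loop of universally bounded length. Consequently, every $M$ has a finite cover none of whose finite covers admits such a uniformization. The main step is a linear bound for the volume of complex hyperbolic convex cores, whose real hyperbolic analogue is false.
\end{abstract}

\section{Introduction}

A hyperbolic $3$-manifold of finite volume has a unique complete hyperbolic metric. It may also carry other geometric structures, and one would like to know how the metric constrains them. We study this question for spherical CR structures, which are modeled on the action of $\PU$ on the sphere $\dhc\simeq S^3$. A discrete group $\Gamma<\PU$ divides this sphere into a limit set $\Lambda_\Gamma$ and a set of discontinuity $\Omega_\Gamma$. We say that $\Gamma$ \emph{uniformizes} $M$ if $\Omega_\Gamma$ is connected, $\Gamma$ acts freely on it, and $\Gamma\backslash\Omega_\Gamma\simeq M$. The holonomy is then a surjection $\pi_1(M)\to\Gamma$ with kernel $\pi_1(\Omega_\Gamma)$.

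Schwartz discovered that some hyperbolic manifolds, both cusped and closed, are uniformizable \cite{Sch03,Sch07}. Further examples are due to Deraux and Falbel \cite{DF}, Parker and Will \cite{PW}, Acosta \cite{Aco19}, and Ma and Xie \cite{MX22,MX26}, among others. They come from explicit fundamental domains and from Dehn surgery, and the hyperbolic metric plays no part in their construction. For one of them, Acosta \cite{Aco} showed that $\Lambda_\Gamma$ is connected and contains a Hopf link, and that $\pi_1(\Omega_\Gamma)$ is not finitely generated.

Here we consider all uniformizations at once, and measure the limit set by the critical exponent $\delta(\Gamma)$. We scale the metric of $\hc$ so that its curvature lies in $[-4,-1]$. Then $\delta$ equals $1$ for $\RR$-Fuchsian surface groups, $2$ for $\CC$-Fuchsian ones, and $4$ for lattices. For a non-elementary group it is the Hausdorff dimension of the conical limit set in the Cygan metric \cite{Pau}, so $\delta(\Gamma)\le\dim_H\Lambda_\Gamma$. We write $\betti(\Gamma)$ for the first $L^2$-Betti number, and $\rank$ for the least number of generators.

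\begin{thm}\label{thm:main}
There are universal constants $\varepsilon,C>0$ with the following property. Let $\Gamma<\PU$ uniformize a finite-volume hyperbolic $3$-manifold $M$, and suppose that $\delta(\Gamma)\le2+\varepsilon$. Then:
\begin{itemize}
\item The group $\Gamma$ is geometrically finite, and
\[C^{-1}\betti(\Gamma)\le\vol(M)\le C\,\betti(\Gamma)\le C\,(\rank\pi_1(M)-1).\]
\item Some essential loop in $M$ of hyperbolic length at most $C$ has trivial holonomy, and $\pi_1(\Omega_\Gamma)$ is not finitely generated.
\item If $\Gamma$ is convex cocompact, then $\betti(\Gamma)=-\chi(\Gamma)$. If it is also torsion-free, then $b_1(M)\ge1+\vol(M)/C$.
\end{itemize}
\end{thm}

This gives an obstruction that cannot be removed by passing to finite covers.

\begin{cor}\label{cor:covers}
Suppose that $M$ has injectivity radius greater than $C/2$, or that $\vol(M)>C(\rank\pi_1(M)-1)$. Then every uniformization of every finite cover of $M$ has a limit set of Hausdorff dimension greater than $2+\varepsilon$. Every finite-volume hyperbolic $3$-manifold is finitely covered by such an $M$.
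\end{cor}

In conformal geometry, by contrast, $\pi_1(M)$ acts faithfully on $S^3$ with a limit set of dimension $2$, and uniformizes two copies of $M$.

We deduce Theorem \ref{thm:main} from a statement about the convex hull $\mathcal C_\Gamma\subset\hc$ of the limit set. Call $\Lambda_\Gamma$ \emph{unsplit} if it has at least two points and no smoothly embedded $2$-sphere in $\Omega_\Gamma$ separates it. A connected limit set with more than one point is unsplit.

\begin{thm}\label{thm:core}
There are universal constants $\varepsilon,C>0$ with the following property. Let $\Gamma<\PU$ be discrete and finitely generated, with unsplit limit set and $\delta(\Gamma)\le2+\varepsilon$. Then the $2$-neighborhood of the convex core $\Gamma\backslash\mathcal C_\Gamma$ has volume at most $C\,\betti(\Gamma)$. In particular, $\Gamma$ is geometrically finite.
\end{thm}

The models for these results are two inequalities for classical Kleinian groups.

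\begin{thm}[Bers \cite{Ber}, Canary \cite{Can}]
Let $\Gamma<\mathrm{PSL}_2(\CC)$ be discrete, non-elementary and finitely generated.
\begin{itemize}
\item The hyperbolic area of $\Gamma\backslash\Omega_\Gamma$ is at most $4\pi(\rank\Gamma-1)$.
\item If $\Gamma$ is torsion-free and geometrically finite, with convex core $W$ and $1\le\delta<2$, then $\delta(2-\delta)\vol(W)\le4\pi|\chi(\partial W)|$.
\end{itemize}
\end{thm}

The second bound has to degenerate at $\delta=2$: quasi-Fuchsian groups of a fixed genus have $\delta<2$ and cores of unbounded volume. Thus Theorem \ref{thm:core} fails in real hyperbolic space, even with $\varepsilon=0$. In higher real dimensions, Kapovich \cite{Kap} conjectured geometric finiteness for finitely generated groups whose limit set has dimension less than $2$. For critical exponents less than $1$, finiteness theorems in $\mathrm{CAT}(-1)$ spaces are due to Liu and Wang \cite{LW} and to Hou \cite{Hou}. The value $2$ is also the threshold below which torsion-free ball quotients are Stein \cite{DK,Gao}.

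Our starting point is a fact from the work of Bourdon and Pajot \cite{BP}: on a boundary of dimension less than $2$, Lipschitz functions define $\ell^2$-cohomology classes. To pass beyond $2$, we correct these functions at every scale, using a conformal density. A correction lowers the energy unless the density is nearly invariant under a horizontal flow of the Heisenberg group. We show that the points at infinity for which this happens lie near a single $\RR$-circle. The idea that dimension can be lowered in the absence of thick families of curves comes from \cite{KL,BK}, and the link between such families and splittings comes from \cite{DEB}. Bowen \cite{Bwn} used $L^2$-Betti numbers in the middle degree to bound the dimension of limit sets from above.

Three questions are left open. Our $\varepsilon$ comes from a compactness argument and is not explicit. We do not determine on which side of the threshold the known uniformizations of hyperbolic manifolds lie. Finally, we do not know whether the manifolds of Corollary \ref{cor:covers} can have uniformizations with larger limit sets.

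\paragraph{Outline of the article}
Section \ref{sec:background} fixes notation and proves the statement on $\RR$-circles. In Section \ref{sec:functions} we construct the corrected functions and bound their energy. In Section \ref{sec:core} we pair them with square-summable cycles to obtain Theorem \ref{thm:core}. Section \ref{sec:unif} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:covers}.

\section{Geometric background}\label{sec:background}

We refer to \cite{Gol} for complex hyperbolic geometry. The letters $c$ and $C$ denote universal positive constants that may change from line to line, and $C_D$ denotes a constant depending only on $D$.

\subsection{The Siegel model and the Heisenberg group}

We identify $\hc$ with $\{(z,w)\in\CC^2:2\Re w>|z|^2\}$. Its boundary is $\Heis\cup\{\infty\}$, where $\Heis=\{2\Re w=|z|^2\}$ is the Heisenberg group, with law
\[(z,w)(z',w')=(z+z',\,w+w'+\bar zz').\]
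For $p=(z,w)\in\Heis$ put $|p|=|w|^{1/2}$. The Cygan metric is $d_\infty(p,p')=|p^{-1}p'|$. Its open ball $B(p,r)$ has Haar measure $cr^4$. The stabilizer of $\infty$ in $\PU$ consists of the \emph{similarities}. It is generated by the left translations, the rotations of $z$, and the dilations $(z,w)\mapsto(rz,r^2w)$. The inversion $\iota(z,w)=(z/w,1/w)$ exchanges $0$ and $\infty$.

For $p=(z,w)\in\Heis$ and $h>0$, we denote the point $(z,w+h^2)$ of $\hc$ by $(p,h)$. In these coordinates the volume form is $c\,h^{-5}dp\,dh$, the curves $t\mapsto(p,e^t)$ are unit speed geodesics, and, up to universal factors,
\begin{equation}\label{eq:dist}
e^{d((p,h),(p',h'))}\asymp\frac{h^2+h'^2+d_\infty(p,p')^2}{hh'}.
\end{equation}
Let $o$ be the point with $p=0$ and $h=1$. It is fixed by $\iota$. We call an element $g\in\PU$ a \emph{frame}, with \emph{base} $go$ and \emph{pole} $g\infty$.

For $v\in\CC$, let $X_v$ be the real vector field on $\Heis$ with $X_vz=v$ and $X_vw=\bar zv$. These are the left-invariant horizontal fields, and they preserve Haar measure. We put $X=X_1$ and $Y=X_i$. Their bracket commutes with both of them. We write $\nabla f=(Xf,Yf)$, and $\nabla^2f$ for the array of second horizontal derivatives, with Euclidean norms. Two points at Cygan distance $r$ are joined by a horizontal curve of length at most $Cr$.

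\subsection{Conformal densities}

A \emph{conformal density of dimension $s$} is a family $(\mu_x)_{x\in\hc}$ of non-zero finite measures on $\dhc$ such that
\[\frac{d\mu_x}{d\mu_y}(\zeta)=\lim_{z\to\zeta}e^{-s(d(x,z)-d(y,z))}.\]
We always take $s\in[2,3]$, and write $\varphi(x)$ for the mass of $\mu_x$. If $\Gamma$ is discrete and $\delta(\Gamma)<s$, there is a $\Gamma$-invariant density of dimension $s$, as in \cite{Sul}. Indeed, $\Gamma$ is not cocompact, so there are points $y_k$ with $d(o,\Gamma y_k)\to\infty$. Give $\gamma y_k$ the mass $e^{-sd(x,\gamma y_k)}$, divide by the total mass for $x=o$, and take a weak limit.

Each frame $g$ defines a locally finite measure $m_g=|1+w|^s\,(g^{-1})_*\mu_{go}$ on $\Heis$. If $\tau$ is a similarity of ratio $r$, then
\begin{equation}\label{eq:change}
m_{g\tau}=r^{-s}(\tau^{-1})_*m_g,\qquad\text{and}\qquad\iota_*m_{g\iota}=|w|^{-s}m_g\ \text{ on }\Heis\setminus\{0\}.
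\end{equation}

\begin{lem}\label{lem:ball}
If $Z\subset\hc$ is $1$-separated, then for all $x\in\hc$ and $R\ge0$,
\[\sum_{z\in Z,\ d(x,z)\le R}\varphi(z)\le C(1+R)e^{sR}\varphi(x).\]
\end{lem}
\begin{proof}
As $\log\varphi$ is $3$-Lipschitz, it suffices to bound the integral of $\varphi$ over a ball of radius $R$ about $x$. The stabilizer of $x$ is transitive on $\dhc$. So, by Fubini's theorem, this integral is $\varphi(x)$ times the integral of $h^s$ over the ball of radius $R$ about $o$. On the latter, $|\log h|\le R$ and $|p|^2\le Che^R$. Hence the integral of $h^s$ is at most $Ce^{2R}\int_{e^{-R}}^{e^R}h^{s-3}\,dh\le CRe^{sR}$.
\end{proof}

\subsection{The first $L^2$-Betti number}

The following facts are standard, see \cite{BV,Luc}. Let $\Gamma$ be infinite and finitely generated. Then $\betti(\Gamma)\le\rank\Gamma-1$, and passing to a subgroup of finite index multiplies $\betti$ by the index.

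Suppose that $\Gamma$ acts freely, with finite quotient, on a connected graph with edge set $E$. Give the edges positive invariant conductances $c(e)$. For a $1$-cochain $\alpha$ and a possibly infinite $1$-chain $\sigma$, put
\[\|\alpha\|^2=\sum_ec(e)\alpha(e)^2,\qquad\|\sigma\|_*^2=\sum_e\frac{\sigma(e)^2}{c(e)},\qquad\langle\alpha,\sigma\rangle=\sum_e\alpha(e)\sigma(e).\]
In the Hilbert space of differentials $du$ of finite norm, let $\mathcal H$ be the orthogonal complement of the differentials of finitely supported functions. Its von Neumann dimension is $\betti(\Gamma)$, that is,
\begin{equation}\label{eq:betti}
\betti(\Gamma)=\sum_{e\in\Gamma\backslash E}\ \sup_{\alpha\in\mathcal H,\ \|\alpha\|\le1}c(e)\alpha(e)^2.
\end{equation}
If $\partial\sigma=0$ and $\|\sigma\|_*<\infty$, then $du$ and its projection to $\mathcal H$ have the same pairing with $\sigma$.

\subsection{Flat poles lie on an $\RR$-circle}

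Fix a conformal density. We call $g\infty$ a \emph{flat pole} if $m_g$ is invariant under the flow of $X_v$ for some $v\ne0$. By \eqref{eq:change}, this depends only on the point $g\infty$.

\begin{lem}\label{lem:poles}
Some $\RR$-circle contains all the flat poles.
\end{lem}
\begin{proof}
It suffices to show that, given two flat poles, the support of the density is an $\RR$-circle through both. After applying an isometry, the poles are $\infty$ and $0$, and $m=m_{\mathrm{Id}}$ is invariant under $X$. We use Haar measure to regard measures as generalized functions, so that $Xm=0$.

The Jacobian of $\iota$ is $|w|^{-4}$, so \eqref{eq:change} gives $m_\iota\circ\iota=|w|^{4-s}m$. Moreover $X_v(z/w)=-v\bar w/w^2$. Therefore $\iota$ carries a left-invariant horizontal field to a field pointwise proportional to $X_{\lambda w^3}$, for a constant $\lambda$ with $|\lambda|=1$. The flatness of $0$ then reads $X_{\lambda w^3}(|w|^{4-s}m)=0$. On the open set $O=\{\Im(\lambda w^3)\ne0\}$, this means
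\[Ym=(s-4)A\,m,\qquad A=\frac{\Re(\lambda w^2\bar z)}{\Im(\lambda w^3)}.\]
Now $X^2Ym=X[X,Y]m=[X,Y]Xm=0$. Since $s\neq4$, we get $(X^2A)m=0$. So $X^2A$ vanishes on $O\cap\operatorname{supp}m$.

The support of $m$ is a union of orbits of $X$. Parametrize one of them by $t\in\RR$:
\[z=t+iy,\qquad w=a+ib,\qquad a=\tfrac12(t^2+y^2),\qquad b=b_0-yt.\]
Write $\lambda w^3=P+iQ$, where $P$ and $Q$ are real polynomials in $t$. Then $A=P'/(3Q)$. Hence either $Q=0$, or $P'=\ell Q$ for an affine function $\ell$. We claim that $b=0$ identically. Note that otherwise $\Im w^3=b(3a^2-b^2)$ has degree at least $4$.

If $\lambda$ is not real, then $\deg Q=6>\deg P'$, so $P'=0$. Thus $\lambda=\pm i$ and $\Im w^3$ is constant, which gives $b=0$. If $\lambda=\pm1$ and $b\ne0$, then $Q\neq0$, and the equation $P'=\ell Q$ is
\[3t(a^2-b^2)+6yab=\ell b\,(3a^2-b^2).\]
Comparing leading terms gives $\ell b=t+k$ for a constant $k$. What remains is
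\[6yab-2tb^2=k(3a^2-b^2).\]
The coefficients of $t^4$, $t^3$ and $t$ give successively $k=0$, $5y^2=0$ and $2b_0^2=0$. This contradicts $b\neq0$ and proves the claim.

So the only orbit that can lie in the support of $m$ is $\{(t,t^2/2)\}$. Its closure is an $\RR$-circle through $0$ and $\infty$. Finally $m\ne0$, since otherwise $m_\iota$ would be an atom, which no flow $X_v$ preserves.
\end{proof}

We need a quantitative form of this lemma.

\begin{defn}
Let $\mathcal T_K$ be the set of smooth functions $\psi$ with compact support in $B(0,K)$ such that $|\psi|,|\nabla\psi|,|\nabla^2\psi|\le K$. A frame $g$ is \emph{$K$-good} if, for every unit $v\in\CC$, some $\psi\in\mathcal T_K$ satisfies
\begin{equation}\label{eq:good}
\int X_v\psi\,dm_g\le-\varphi(go).
\end{equation}
\end{defn}

For $x\in\hc$ and $\Xi\subset\dhc$, let $\Sigma_L(x,\Xi)$ be the set of points at distance $L$ from $x$ on the rays from $x$ to $\Xi$. Let $\Xi_K(x)$ be the set of poles of the frames that are based within distance $2$ of $x$ and are not $K$-good.

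\begin{prop}\label{prop:few}
There is a universal $c_0$ with the following property. For every $L\ge1$ there is $K\ge3$ such that, for every density and every $x$, the set $\Sigma_L(x,\Xi_K(x))$ is covered by $c_0e^L$ unit balls.
\end{prop}
\begin{proof}
We first find $K$ such that this set always lies within distance $1$ of $\Sigma_L(x,\mathcal R)$ for some $\RR$-circle $\mathcal R$. We may assume $x=o$ and $\varphi(o)=1$. Suppose that for each integer $K$ some density $\mu^K$ is a counterexample. Along a subsequence, the dimensions converge and $\mu^K$ converges weakly to a density $\mu$. Let $\mathcal R$ contain the flat poles of $\mu$.

There are frames $g_K$ with $d(o,g_Ko)\le2$, not $K$-good for $\mu^K$, whose poles stay outside a fixed neighborhood of $\mathcal R$. We may assume $g_K\to g$, and then $g\infty$ is not flat for $\mu$. So for each unit $v$ there is a smooth compactly supported $\psi$ with $\int X_v\psi\,dm_g<-\varphi(go)$. Both sides are jointly continuous in $v$, the frame and the density. By compactness, finitely many $\psi$ serve for all $v$, and they also serve for $(g_K,\mu^K)$ when $K$ is large. They eventually belong to $\mathcal T_K$, which is a contradiction.

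Now let $\Pi$ be the real plane bounded by an $\RR$-circle $\mathcal R$, and let $x'$ be the projection of $x$ to $\Pi$. Since triangles are thin, every ray from $x$ to $\mathcal R$ stays within a universal distance of $[x,x']\cup\Pi$. The plane $\Pi$ has curvature $-1$, so the part of $[x,x']\cup\Pi$ within distance $L+C$ of $x$ is covered by $Ce^L$ unit balls.
\end{proof}

Choose a universal $c_1\ge1$ such that, for all $L\geq 1$, a $1$-separated set has at most $c_1e^{4L}$ points in a ball of radius $L+2$, and at most $c_1e^L$ points within distance $2$ of a union of $c_0e^L$ unit balls. For the rest of the article we fix $L$ with
\begin{equation}\label{eq:L}
2c_1\le e^{L/8},
\end{equation}
and the corresponding $K$. Both are universal constants.

\section{Functions of finite energy}\label{sec:functions}

Extend a Lipschitz function on the boundary to $\hc$. At distance $R$ from $o$, it oscillates by about $e^{-R}$ on a unit ball. An orbit has about $e^{\delta R}$ points at that distance, so the squares of the oscillations need not be summable when $\delta\ge2$. We will gain a small exponential factor by perturbing the coordinates of $\Heis$. The perturbation has a small amplitude $\beta>0$. Until $\beta$ is fixed, the constants do not depend on it.

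\subsection{Correcting the coordinates}

Fix a density and put $m=m_{\mathrm{Id}}$. Let $r_j=e^{-Lj}$, let $B=\{|p|\le5\}$, and let $P_j$ be a maximal $r_j$-separated subset of $B$. For $q\in P_j$, let $\tau_q$ be the dilation of ratio $r_j$ followed by the left translation by $q$. It is a frame with base $(q,r_j)$ and pole $\infty$. We call $q$ \emph{active} if $\tau_q$ is $K$-good. For each $j$, the balls $B(q,Kr_j)$ have bounded overlap and lie in $B'=B(0,5+K)$.

We define smooth maps $F_j:\Heis\to\RR^3$, beginning with $F_0=(\Re z,\Im z,\Im w)$. Given $F_j$ and an active $q\in P_j$, choose a unit $v_q$ that maximizes $|X_{v_q}F_j(q)|$. Choose $\psi_q\in\mathcal T_K$ satisfying \eqref{eq:good} for $\tau_q$ and $v_q$. Put
\[F_{j+1}=F_j+\beta r_j\sum_{q\in P_j\text{ active}}(\psi_q\circ\tau_q^{-1})\;X_{v_q}F_j(q).\]
We write $\omega_j=\beta+2^{-j}$.

\begin{lem}\label{lem:F}
If $\beta$ is small, then $\nabla F_j$ vanishes nowhere, and pointwise
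\[r_j|\nabla^2F_j|\le C\omega_j|\nabla F_j|,\qquad r_j^{-1}|F_{j+1}-F_j|+|\nabla F_{j+1}-\nabla F_j|\le C\beta|\nabla F_j|.\]
The maps $F_j$ converge uniformly to a map $F$ with $|F-F_0|\le C\beta$. If $d_\infty(p,p')\le Dr_n$, then $|F(p)-F(p')|\le C_Dr_n|\nabla F_n(p)|$.
\end{lem}
\begin{proof}
Let $\kappa_j$ be the supremum of $r_j|\nabla^2F_j|/|\nabla F_j|$. We have $|\nabla F_0|^2=2+|z|^2$ and $\kappa_0=1$. Suppose that $\kappa_j\le1$. Integrating along horizontal curves, we see that $|\nabla F_j|$ varies by a bounded factor on each ball $B(q,Kr_j)$. Bounded overlap then gives the second inequality, as well as $r_j|\nabla^2(F_{j+1}-F_j)|\le C\beta|\nabla F_j|$. Hence, for small $\beta$,
\[\kappa_{j+1}\le e^{-L}\,\frac{\kappa_j+C\beta}{1-C\beta}\le\frac{\kappa_j}{2}+C\beta\le1.\]
By induction $\kappa_j\le C\omega_j$. Summing the second inequality over $j\ge n$ gives $|F-F_n|\le C\beta r_n|\nabla F_n|$. All the corrections are supported in $B'$, and the remaining assertions follow.
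\end{proof}

Fix a smooth function $\chi:\Heis\to[0,1]$, equal to $1$ on $\{|p|\le1\}$ and supported in $B(0,2)$. Let $\chi_j$ be the sum of the functions $\chi\circ\tau_q^{-1}$ over the active $q\in P_j$. Put $\theta=1/100$ and
\[W_n=|\nabla F_n|^4\exp\Big(\theta\beta\sum_{j<n}\chi_j\Big).\]
The exponential factor grows at a rate of order $\beta$ wherever corrections are made. The next lemma shows that, on average, the decrease of the gradient compensates for it up to order $\beta^2$.

\begin{lem}\label{lem:W}
We have $\int_{B'}W_n\,dm\le Ce^{C\beta^2n}\varphi(o)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:F} and the bound $|\nabla\chi_i|\le C/r_i$, we have $r_j|\nabla\log W_j|\le C\omega_j$. So on $B(q,Kr_j)$, both $W_j$ and $\nabla F_j$ agree with their values at $q$ up to a relative error $O(\omega_j)$.

For an active $q$, regard $\nabla F_j(q)$ as a linear map $T:\RR^2\to\RR^3$. By the choice of $v_q$, we have $T^*Tv_q=|Tv_q|^2v_q$ and $|Tv_q|^2\ge|T|^2/2$. The inner product of $T$ with $(Tv_q)\otimes\nabla\psi_q$ is therefore $|Tv_q|^2X_{v_q}\psi_q$. Expanding $W_{j+1}/W_j$ to first order in $\beta$, we obtain
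\[W_{j+1}=\big(1+O(\beta\omega_j)\big)W_j+\beta\sum_{q\in P_j\text{ active}}W_j(q)\,\big(\lambda_qX_{v_q}\psi_q+\theta\chi\big)\circ\tau_q^{-1},\]
where $\lambda_q=4|Tv_q|^2/|T|^2\ge2$. On the support of $\chi$ we have $|1+w|^s\le125$. So \eqref{eq:change} and \eqref{eq:good} give
\[\int\big(\lambda_qX_{v_q}\psi_q+\theta\chi\big)\circ\tau_q^{-1}\,dm\le r_j^s\,(-2+125\,\theta)\,\varphi(q,r_j)\le0.\]
Thus $\int_{B'}W_{j+1}\,dm\le(1+C\beta\omega_j)\int_{B'}W_j\,dm$. Since $\int_{B'}W_0\,dm\le C\varphi(o)$, the lemma follows.
\end{proof}

Let $\mathcal L_n\subset\hc$ be the layer $\{(p,h):p\in B,\ r_{n+1}<h\le r_n\}$.

\begin{lem}\label{lem:layer}
If $Z\subset\hc$ is $1$-separated, then
\[\sum_{(p,h)\in Z\cap\mathcal L_n}W_n(p)\,\varphi(p,h)\le C(1+n)^2e^{sLn+C\beta^2n}\varphi(o).\]
\end{lem}
\begin{proof}
If $q\in P_j$ is active, then $\varphi(q,r_j)\le Kr_j^{-s}\,m(B(q,Kr_j))$ by \eqref{eq:change} and \eqref{eq:good}. So Lemma \ref{lem:W} gives
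\begin{equation}\label{eq:active}
\sum_{q\in P_j\text{ active}}W_j(q)\,\varphi(q,r_j)\le Ce^{sLj+C\beta^2j}\varphi(o).
\end{equation}
Given $(p,h)\in Z\cap\mathcal L_n$, take the last $j<n$ such that $p\in B(q,Kr_j)$ for an active $q\in P_j$, and assign $(p,h)$ to such a $q$. Then $W_n(p)=W_{j+1}(p)\le CW_j(q)$, and $(p,h)$ is within distance $L(n-j)+C$ of $(q,r_j)$. By Lemma \ref{lem:ball}, the points assigned to $q$ contribute at most
\[C(1+n)e^{sL(n-j)}\,W_j(q)\,\varphi(q,r_j).\]
We sum over $q$ using \eqref{eq:active}, and then over $j$. If there is no such $j$, then $W_n(p)=W_0(p)\le C$. For these points we apply Lemma \ref{lem:ball} at $o$.
\end{proof}

\subsection{The energy is bounded on average}

Fix a Lipschitz function $\Theta:\RR^3\to[0,1]$, equal to $1$ near $F_0(\{|p|\le3\})$ and to $0$ near $F_0(\{|p|\ge4\})$. Put $u(p,h)=\Theta(F(p))$ if $h\le1$, and $u(p,h)=0$ otherwise. For small $\beta$,
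\begin{equation}\label{eq:u}
u=1\ \text{ on }\{|p|\le3,\ h\le1\},\qquad u=0\ \text{ on }\{|p|\ge4\}.
\end{equation}
Moreover, $u$ has a limit at every point of $\dhc$. Let $\osc_Du(z)$ be the supremum of $|u(z)-u(z')|$ over $d(z,z')\le D$. Suppose that $\osc_Du(z)\ne0$. By \eqref{eq:dist} and Lemma \ref{lem:F}, either $d(o,z)\le C_D$, or $z=(p,h)$ lies in some layer $\mathcal L_n$ and
\begin{equation}\label{eq:osc}
\osc_Du(z)\le C_D\,e^{-Ln}|\nabla F_n(p)|.
\end{equation}

Now let $\Gamma$ be discrete and torsion-free with $\delta(\Gamma)\le2+\varepsilon$, and fix an invariant density of dimension $s=2+2\varepsilon$. Let $S\subset\hc$ be a $\Gamma$-invariant $1$-separated set consisting of $N$ orbits. Suppose we are given frames $g_x$ based at the points $x\in S$, with $g_{\gamma x}=\gamma g_x$. Apply the construction above to the density pulled back by $g_x$, and put $u_x=u\circ g_x^{-1}$. We make the same choices for all the points of an orbit.

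\begin{prop}\label{prop:energy}
There are universal choices of $\beta,\varepsilon,\eta>0$ for which the following holds. Let $Z$ be a $\Gamma$-invariant $1$-separated set consisting of at most $kN$ orbits, where $k\ge1$. Suppose that $d(S,Z)\ge t\geq0$. Then, for every $D$,
\[\sum_{x\in\Gamma\backslash S}\ \sum_{z\in Z}\big(\osc_Du_x(z)\big)^2\le C_D\,k^{19/20}N\,e^{-2\eta t}.\]
\end{prop}
\begin{proof}
The sum runs over the pairs $(x,z)$ modulo $\Gamma$, and we may choose representatives for either coordinate. The pairs with $d(x,z)\le C_D$ contribute at most $C_DN$, and exist only if $t\le C_D$.

Fix $n$, and consider the pairs with $g_x^{-1}z=(p,h)\in\mathcal L_n$. They satisfy $d(x,z)\le Ln+C$, so they exist only if $Ln\ge t-C$. By \eqref{eq:osc}, we have to bound the sum of $e^{-2Ln}|\nabla F_n(p)|^2$ over these pairs. Here $F_n$, $W_n$ and $\chi_j$ are those attached to $x$. We call a pair \emph{regular} if $\sum_{j<n}\chi_j(p)\ge n/4$, and \emph{exceptional} otherwise.

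\emph{Regular pairs.} For these, $|\nabla F_n(p)|^2\le e^{-\theta\beta n/8}W_n(p)^{1/2}$. By the Cauchy--Schwarz inequality,
\[\sum W_n(p)^{1/2}\le\Big(\sum W_n(p)\frac{\varphi(z)}{\varphi(x)}\Big)^{1/2}\Big(\sum\frac{\varphi(x)}{\varphi(z)}\Big)^{1/2}.\]
In the first factor we fix $x$ and apply Lemma \ref{lem:layer}. In the second we fix $z$ and apply Lemma \ref{lem:ball} to $S$. So the regular pairs contribute at most
\begin{equation}\label{eq:regular}
C(1+n)^2k^{1/2}N\exp\big(n(2\varepsilon L+C\beta^2-\theta\beta/8)\big).
\end{equation}

\emph{Exceptional pairs.} We fix $z$ and count the possible $x$. The points $g_x(p,r_j)$, for $j=n,n-1,\dots,0$, follow each other at distance $L$ on a ray towards $\xi=g_x\infty$. In a fixed maximal $1$-separated subset of $\hc$, choose points $y_j$ within distance $1$ of them. There are boundedly many choices for $y_n$, and $y_0$ determines $x$ up to boundedly many choices.

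The distance between asymptotic rays does not increase, so $y_{j-1}$ is within distance $2$ of $\Sigma_L(y_j,\{\xi\})$. Thus $y_j$ leaves at most $c_1e^{4L}$ choices for $y_{j-1}$. Suppose now that $\chi_j(p)<1$. Some $q\in P_j$ has $d_\infty(p,q)\le r_j$, and it cannot be active. The frame $g_x\tau_q$ is then not $K$-good, has pole $\xi$, and is based within distance $2$ of $y_j$. So $\xi\in\Xi_K(y_j)$. By Proposition \ref{prop:few}, $y_j$ leaves at most $c_1e^L$ choices for $y_{j-1}$ in this case.

Fewer than $n/4$ indices $j<n$ have $\chi_j(p)\ge1$, and there are at most $2^n$ choices for the set of these indices. By \eqref{eq:L}, the number of possible $x$ is at most
\[C(2c_1)^ne^{Ln}e^{3Ln/4}\le Ce^{15Ln/8}.\]
So there are at most $CkNe^{15Ln/8}$ exceptional pairs modulo $\Gamma$. Fixing $x$ instead, there are at most $CNe^{4Ln}$. The geometric mean of these bounds, with weights $19/20$ and $1/20$, is at most $Ck^{19/20}Ne^{1.99Ln}$. Lemma \ref{lem:F} gives $|\nabla F_n|\le Ce^{C\beta n}$ on $B$. Hence the exceptional pairs contribute at most
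\begin{equation}\label{eq:exceptional}
Ck^{19/20}N\exp\big(n(C\beta-L/100)\big).
\end{equation}

We fix $\beta$, and then $\varepsilon$, so small that the exponentials in \eqref{eq:regular} and \eqref{eq:exceptional} are at most $e^{-\theta\beta n/32}$. Summing over $n\ge(t-C)/L$ proves the proposition with $\eta=\theta\beta/(100L)$.
\end{proof}

\section{Cycles in the convex hull}\label{sec:core}

In this section, $\Gamma$ satisfies the hypotheses of Theorem \ref{thm:core}, with the $\varepsilon$ of Proposition \ref{prop:energy}. Let $\mathcal G$ be the union of the geodesics with both endpoints in $\Lambda_\Gamma$. The theorem will follow from the next statement.

\begin{prop}\label{prop:count}
Suppose that $\Gamma$ is torsion-free. If $S\subset\mathcal G$ is a $\Gamma$-invariant $1$-separated set consisting of $N$ orbits, then $N\le C\,\betti(\Gamma)$.
\end{prop}

To each $x\in S$ we will attach a cycle that pairs non-trivially with $du_x$ and is small away from $x$. This forces the harmonic part of $du_x$ to be large near $x$. The construction depends on a large integer $J$. Until $J$ is fixed, the constants do not depend on it. We put $\rho=J^{-10}$ and $R=10\log J$.

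\subsection{A system of paths}

Choose the frames $g_x$ so that $g_x0$ and $g_x\infty$ belong to $\Lambda_\Gamma$. Fix $x\in S$ and use the coordinates given by $g_x$, in which $x=o$. Since $\Lambda_\Gamma$ is unsplit, it meets every sphere $\{|p|=r\}$. For $1\le i\le J$, choose limit points $a_i^+$ and $a_i^-$ with
\[|a_i^+|=1+i/J,\qquad|a_i^-|=5+i/J.\]
These $2J$ points are $1/J$-separated. The next lemma joins $x$ to a point of $S$ near each of them, by a path that mostly stays far from $S$.

\begin{lem}\label{lem:child}
For every $a\in\Lambda_\Gamma\cap\Heis$ there is a point $(p,h)\in S$, with $h\le\rho$ and $d_\infty(p,a)\le2\rho$, such that
\begin{equation}\label{eq:far}
d\big((p,l),S\big)\ge\min\{\log(l/h),\,\log(\rho/l)\}-C\qquad\text{for }h\le l\le\rho.
\end{equation}
\end{lem}
\begin{proof}
As $S$ accumulates at $a$, it contains a point $(p_0,h_0)$ with $h_0\le\rho$ and $d_\infty(p_0,a)\le\rho$. Consider the points $(p,h)\in S$ with
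\[h\le\rho,\qquad d_\infty(p,p_0)\le\sqrt{\rho h}-\sqrt{\rho h_0}.\]
They form a non-empty finite set. We choose one with $h$ maximal.

Let $(p',h')\in S$, and let $\Delta$ be its distance to $(p,l)$. By \eqref{eq:dist}, we have $e^\Delta\ge cl/h$ if $h'\le4h$, and $e^\Delta\ge c\rho/l$ if $h'\ge\rho$. In the remaining case, maximality and the triangle inequality give
\[d_\infty(p,p')>\sqrt{\rho h'}-\sqrt{\rho h}\ge\tfrac12\sqrt{\rho h'},\]
and again $e^\Delta\ge c\rho/l$.
\end{proof}

We call the $2J$ points obtained from the $a_i^\pm$ the \emph{children} of $x$. The \emph{path} from $x$ to a child $(p,h)$ has two parts. Its \emph{head} is the geodesic from $x$ to $(p,1)$ followed by the vertical segment down to $(p,\rho)$, and has length at most $R+C$. Its \emph{tail} is the vertical segment from $(p,\rho)$ to $(p,h)$. The path stays within distance $C$ of the geodesic with the same endpoints. By \eqref{eq:dist}, distinct children $y$ and $y'$ satisfy
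\begin{equation}\label{eq:gromov}
d(x,y)\ge R-C,\qquad(y\,|\,y')_x\le\log J+C,
\end{equation}
where $(\cdot\,|\,\cdot)$ is the Gromov product. We make all these choices equivariantly.

The union $U$ of the paths is compact modulo $\Gamma$, and $\Gamma$ is residually finite. So we may pass to a subgroup of finite index whose non-trivial elements move every point of $U$ by at least $1$. This multiplies $N$ and $\betti(\Gamma)$ by the same number. Extend $S$ to a maximal invariant $1$-separated subset $V$ of $U$. Every point of $U$ is then within distance $1$ of $V$.

Join two points of $V$ by an edge $e$ when their distance is at most $3$. Give it the conductance $c(e)=\exp(\eta\,d(e,S))$, where the distance is measured from the endpoint nearer to $S$. By sampling at unit intervals, replace each head and each tail by an edge path that uses every edge boundedly many times, keeping the endpoints that lie in $S$. By \eqref{eq:far}, a tail has $\|\cdot\|_*^2\le C$. A whole path has $\|\cdot\|_*^2\le CR$.

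For an integer $t\geq0$, let $V_t=\{z\in V:t\le d(z,S)<t+1\}$. By \eqref{eq:far}, each path contains at most $C(R+t)$ points of $V_t$. So $V_t$ consists of at most $CJ(R+t)N$ orbits, and Proposition \ref{prop:energy} yields
\begin{equation}\label{eq:total}
\sum_{x\in\Gamma\backslash S}\|du_x\|^2\le C\sum_{t\ge0}e^{\eta t}\big(J(R+t)\big)^{19/20}Ne^{-2\eta t}\le C(JR)^{19/20}N.
\end{equation}
Since $\Gamma$ is finitely generated, we can make the graph connected by adding finitely many orbits of edges. By Proposition \ref{prop:energy} with a large $D$, each $du_x$ is square-summable on them. We give them a conductance so small that \eqref{eq:total} remains true.

\subsection{A cycle through each point}

Let $\sigma_x^0$ be the sum of the $2J$ heads issuing from $x$, the head that corresponds to $a_i^\pm$ having coefficient $\pm1/J$. For large $J$, \eqref{eq:u} gives
\begin{equation}\label{eq:one}
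\langle du_x,\sigma_x^0\rangle=1.
\end{equation}

\begin{lem}\label{lem:cycle}
For large $J$, there is a chain $\sigma_x'$ with $\partial(\sigma_x^0+\sigma_x')=0$ and $\|\sigma_x'\|_*^2\le CR/J$.
\end{lem}
\begin{proof}
We build a tree with root $x$. The first generation consists of the children of $x$, with masses $\pm1/J$. Let $y$ be a vertex other than the root, with parent $y^-$. By \eqref{eq:gromov} and hyperbolicity, there is a number $A=\log J+C$ such that all the children $y'$ of $y$, with at most one exception, satisfy $(y^-\,|\,y')_y\le A$. We keep two of these in the next generation, and give each of them half the mass of $y$. We may assume that $A$ also bounds the products in \eqref{eq:gromov}.

We claim that paths issuing from distinct vertices $y$ and $\tilde y$ of the same generation are far apart. Take $z$ on the geodesic from $y$ to one of its kept children, and take $\tilde z$ likewise. Following the tree, we get a sequence
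\[z_0=z,\quad z_1=y,\quad\dots,\quad z_{n+1}=\tilde y,\quad z_{n+2}=\tilde z,\qquad n\ge2.\]
It satisfies $(z_{i-1}\,|\,z_{i+1})_{z_i}\le A$ for $1\le i\le n+1$, and $d(z_i,z_{i+1})\ge R-C$ for $1\le i\le n$. Since $R-2A$ is large, induction with the four-point condition gives $(z_0\,|\,z_{i+1})_{z_i}\le A+C$. Therefore
\[d(z,\tilde z)\ge n(R-C)-2(n+1)(A+C)\ge2(R-3A-C).\]
This tends to infinity with $J$, which proves the claim.

For $k\ge2$, let $\sigma^k$ be the sum of the paths that end in generation $k$, each weighted by the mass of its endpoint. There are $2^kJ$ of them, with weights $\pm2^{1-k}/J$. By the claim, each edge lies on at most two of them. So $\|\sigma^k\|_*^2\le C2^{-k}R/J$.

Let $\sigma^1$ be the weighted sum of the tails of the first generation. These are far apart by \eqref{eq:dist}, so $\|\sigma^1\|_*^2\le C/J$. Then $\sigma_x'=\sum_{k\ge1}\sigma^k$ has the required norm. The boundary of $\sigma_x^0+\sigma^1+\dots+\sigma^k$ is the distribution of masses on generation $k$. By the claim, it tends to $0$ pointwise.
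\end{proof}

\subsection{The convex core has finite volume}

\begin{proof}[Proof of Proposition \ref{prop:count}]
By \eqref{eq:total}, at least $N/2$ orbits of points $x\in S$ satisfy $\|du_x\|^2\le C(JR)^{19/20}$. For these points,
\[\|du_x\|\,\|\sigma_x'\|_*\le CRJ^{-1/40}.\]
We now fix a universal $J$ so large that this is at most $1/4$. Let $\alpha_x$ be the projection of $du_x$ to $\mathcal H$. Since $\sigma_x^0+\sigma_x'$ is a cycle, \eqref{eq:one} gives
\[\langle\alpha_x,\sigma_x^0\rangle=1+\langle du_x,\sigma_x'\rangle-\langle\alpha_x,\sigma_x'\rangle\ge\tfrac12.\]
So some edge $e$ within distance $R+C$ of $x$ has conductance at least $1$ and satisfies $|\alpha_x(e)|\ge c/R$. As $\|\alpha_x\|$ is universally bounded, the term of \eqref{eq:betti} that corresponds to $e$ is at least a universal constant. Each edge is within distance $R+C$ of boundedly many points of $S$. Hence we obtain at least $cN$ distinct orbits of such edges, and $\betti(\Gamma)\ge cN$.
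\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
The hull $\mathcal C_\Gamma$ lies within a universal distance of $\mathcal G$ \cite[\S2.5]{Bow}. So it suffices to bound the volume of the $D$-neighborhood of each compact set $Q\subset\Gamma\backslash\mathcal G$ by $C_D\,\betti(\Gamma)$.

Let $\widetilde Q\subset\mathcal G$ be the preimage of $Q$. By Selberg's lemma and residual finiteness, there is a torsion-free subgroup $\Gamma'$ of some finite index $I$ whose non-trivial elements move every point of $\widetilde Q$ by at least $1$. Let $S$ be a maximal $\Gamma'$-invariant $1$-separated subset of $\widetilde Q$, and let $N$ be its number of orbits. The balls of radius $D+1$ about $S$ cover the $D$-neighborhood of $\widetilde Q$. So the volume in question is at most $C_DN/I$. Proposition \ref{prop:count} gives $N\le C\,\betti(\Gamma')=CI\,\betti(\Gamma)$, which proves the inequality.

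Finally, a discrete group is geometrically finite if its finite subgroups have bounded order and a metric neighborhood of its convex core has finite volume \cite{Bow}. The first condition holds by Selberg's lemma.
\end{proof}

\section{The uniformizations}\label{sec:unif}

Let $\Gamma$ uniformize a finite-volume hyperbolic manifold $M$, with $\delta(\Gamma)\le2+\varepsilon$. As a quotient of $\pi_1(M)$, the group $\Gamma$ is finitely generated. If $\Lambda_\Gamma$ had at most one point, then $\Omega_\Gamma$ would be simply connected, and $\pi_1(M)\simeq\Gamma$ would be virtually nilpotent. A sphere separating $\Lambda_\Gamma$ would be non-trivial in $\pi_2(\Omega_\Gamma)=\pi_2(M)=0$. So $\Lambda_\Gamma$ is unsplit, and Theorem \ref{thm:core} applies. In particular, $\Gamma$ is geometrically finite. The three propositions below complete the proof of Theorem \ref{thm:main}.

\subsection{The volume is comparable to the Betti number}

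\begin{prop}\label{prop:volume}
We have $\vol(M)\le C\,\betti(\Gamma)$ and $\betti(\Gamma)\le\rank\pi_1(M)-1\le C\vol(M)$.
\end{prop}
\begin{proof}
The second assertion follows from the surjection $\pi_1(M)\to\Gamma$ and from the linear bound for the rank of a lattice in terms of its covolume \cite{Gel}.

For the first one, let $f$ be the distance to $\mathcal C_\Gamma$. It is convex, and at each point outside $\mathcal C_\Gamma$ it is touched from above by the distance to the nearest point of $\mathcal C_\Gamma$. So its gradient is a unit vector field that is Lipschitz on $\{f\ge1/4\}$, with a universal constant. Let $\tilde f$ be the average of $f$ against a smooth radial kernel of small universal radius. Then $\tilde f$ is $\Gamma$-invariant, its Hessian is universally bounded, and $|\tilde f-f|\le1/10$. On $\{f\ge1/2\}$, its derivative along the gradient of $f$ is at least $1/2$.

The hypersurface $\Sigma=\{\tilde f=1\}$ therefore meets each ray normal to $\mathcal C_\Gamma$ exactly once. These rays are parametrized by their endpoints in $\Omega_\Gamma$, so $\Gamma\backslash\Sigma\simeq M$. The second fundamental form of $\Sigma$ is universally bounded. Hence the induced metric on $M$ is complete and has universally bounded curvature. Moreover, $\Sigma$ has bounded area in each ball of a small universal radius. By Fubini's theorem and Theorem \ref{thm:core}, the induced metric has volume at most $C\,\betti(\Gamma)$.

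Gromov's inequality bounds the simplicial volume of a complete $3$-manifold with $\mathrm{Ric}\ge-2$ by a universal multiple of its volume. The simplicial volume of $M$, locally finite in the cusped case, is at least a universal multiple of its hyperbolic volume. Both facts are in \cite{Gro}. After rescaling the induced metric, they give the result.
\end{proof}

\subsection{A short loop in the set of discontinuity}

\begin{prop}\label{prop:loop}
For the hyperbolic metric lifted from $M$, the set $\Omega_\Gamma$ contains an essential loop of length at most $C$. Its fundamental group is not finitely generated.
\end{prop}
\begin{proof}
Suppose that $\Omega_\Gamma$ has injectivity radius at least $r>0$ everywhere. Then $\pi_1(\Omega_\Gamma)$ has no parabolic element, so the cusp subgroups of $\pi_1(M)$ inject into $\Gamma$. Let $\Omega_0\subset\Omega_\Gamma$ be the preimage of the compact manifold obtained by truncating the cusps of $M$. Since $\Omega_0$ is connected, its first reduced $L^2$-cohomology has $\Gamma$-dimension at least $\betti(\Gamma)$.

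The components of $\partial\Omega_0$ are Euclidean planes, and have no reduced $L^2$-cohomology. So the classes of closed $L^2$ forms that vanish near $\partial\Omega_0$ are dense in the cohomology of $\Omega_0$. Extend such a form by zero, and project it to the space $\mathcal H^1$ of $L^2$ harmonic $1$-forms on $\Omega_\Gamma$. This does not change its reduced class on $\Omega_0$. Therefore $\betti(\Gamma)\le\dim_\Gamma\mathcal H^1$.

Brock and Dunfield \cite[\S4]{BD} show that a harmonic function $f$ on the ball of radius $r$ about $x\in\mathbb H^3_\RR$ satisfies $\nu(r)|df(x)|^2\le\int|df|^2$. Here $\nu$ is an explicit increasing function, with $\nu(r)\sim6\pi r$ as $r\to\infty$. So the reproducing kernel of $\mathcal H^1$ has pointwise trace at most $3/\nu(r)$. With Proposition \ref{prop:volume}, we get
\[\vol(M)\le C\dim_\Gamma\mathcal H^1\le3C\vol(M)/\nu(r).\]
This bounds $r$ and proves the first assertion.

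Thus $\pi_1(\Omega_\Gamma)$ is a non-trivial normal subgroup of infinite index in $\pi_1(M)$. If it were finitely generated, the quotient $\Gamma$ would be virtually cyclic, by the coherence of $3$-manifold groups and the theorem of Hempel and Jaco \cite{HJ}. This contradicts $\betti(\Gamma)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:covers}]
The injectivity radius does not decrease in a finite cover, and $\rank\pi_1-1$ is multiplied by at most the degree. So both hypotheses pass to finite covers. By Propositions \ref{prop:volume} and \ref{prop:loop}, each of them forces $\dim_H\Lambda_\Gamma\ge\delta(\Gamma)>2+\varepsilon$. Every finite-volume hyperbolic $3$-manifold has a finite cover that fibers over the circle \cite{Ago,Wis}. The cyclic covers dual to the fibration have bounded rank and unbounded volume.
\end{proof}

\subsection{The Euler characteristic is negative}

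The last argument is in the spirit of Bourdon's vanishing theorem for $\ell^p$-cohomology \cite{Bou}.

\begin{prop}
If $\Gamma$ is convex cocompact, then $\chi(\Gamma)=-\betti(\Gamma)$. If it is also torsion-free, then $b_1(M)\ge1+\vol(M)/C$.
\end{prop}
\begin{proof}
Both sides of the equality are multiplicative in finite index, so we may assume that $\Gamma$ is torsion-free. Let $\mathcal P$ be a contractible Rips complex with vertex set $\Gamma o$. By Bestvina and Mess \cite{BM}, the compactification $\mathcal P\cup\Lambda_\Gamma$ is contractible, and the coboundary identifies the reduced group $\check H^{k-1}(\Lambda_\Gamma)$ with $H^k_c(\mathcal P)=H^k(\Gamma;\ZZ\Gamma)$. As $\Omega_\Gamma$ is non-empty and connected, Alexander duality shows that these groups vanish for $k\ge3$. So $\Gamma$ has cohomological dimension at most $2$.

Let $\mathcal A$ be the algebra of continuous complex functions on $\Gamma o\cup\Lambda_\Gamma$ whose differential is square-summable on the edges of $\mathcal P$. It separates the points of $\Lambda_\Gamma$. Indeed, given two of them, take a frame that sends $0$ and $\infty$ to them, and let $x$ be its base. Choose a subgroup of finite index for which the orbit of $x$ and the finitely many orbits in $\Gamma o$ are $1$-separated. Then $u_x\in\mathcal A$ by Proposition \ref{prop:energy}, and it separates the two points by \eqref{eq:u}.

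By the Stone--Weierstrass theorem, every class in $\check H^1(\Lambda_\Gamma;\ZZ)$ is represented by a map $\Lambda_\Gamma\to\CC\setminus\{0\}$ that is the restriction of some $f\in\mathcal A$. Extend $f$ affinely to $\mathcal P$. Outside a finite subcomplex, $|f|$ is bounded below. Let $\alpha(e)$ be the variation of $\frac1{2\pi}\arg f$ along $e$ for the edges outside this subcomplex, and $0$ for the others. Then $\alpha$ is square-summable. Its coboundary is finitely supported and represents the corresponding class in $H^2_c(\mathcal P;\RR)$.

So the map $H^2(\Gamma;\ZZ\Gamma)\to H^2(\Gamma;\ell^2\Gamma)$ is zero. Computing with a finitely generated projective resolution of length $2$, we see that its image spans a dense subspace of the reduced cohomology. Hence the $L^2$-Betti numbers of $\Gamma$ vanish in all degrees other than $1$, and $\chi(\Gamma)=-\betti(\Gamma)$. Finally,
\[b_1(M)\ge b_1(\Gamma)=1-\chi(\Gamma)+b_2(\Gamma)\ge1+\betti(\Gamma),\]
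and Proposition \ref{prop:volume} concludes the proof.
\end{proof}

\end{document}
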